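\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ve}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Hess}{\mathrm{Hess}}

\title{Gr\"unbaum's inequality in positive curvature:\\ the optimal constant has order $1/n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every convex body in $\R^n$ has a point of Tukey depth at least $\e^{-1}$. Brunel, Ohta and Serres extended this bound to spaces of nonnegative Ricci curvature, for cuts orthogonal to a straight line. We determine, up to an absolute factor, what holds for arbitrary cuts: the optimal constant on $n$-dimensional manifolds of nonnegative Ricci curvature, or of positive sectional curvature, has order $1/n$. This is the order of the bound for arbitrary measures on arbitrary convex domains. It is attained by arbitrarily small smooth perturbations of the round sphere, although the bound $\e^{-1}$ holds on the round sphere itself. We also show that the Euclidean constant $4/9$ fails on a positively curved surface, and that no positive constant exists in any fixed dimension $n\ge4$ when straight lines are replaced by rays.
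\end{abstract}

\section{Introduction}

\subsection{Background}

The Tukey depth of a point is the least mass of a closed halfspace containing it. Every probability measure on $\R^n$ has a point of depth at least $1/(n+1)$, and nothing better is true in general \cite{Gr,DG}. Convexity changes the picture. Gr\"unbaum \cite{Gr} proved that the centroid of a convex body has depth at least $(n/(n+1))^n>\e^{-1}$ for the uniform distribution. This dimension-free bound underlies the center of gravity method in convex optimization and the robustness of the Tukey median for such distributions.

Gr\"unbaum's proof rests on the Brunn--Minkowski inequality, which holds on Riemannian manifolds of nonnegative Ricci curvature \cite{CMS}. It is therefore natural to ask whether convex sets in such manifolds have points of depth bounded below independently of the dimension.

In nonpositive curvature the answer is negative. Rusciano \cite{Ru} proved the bound $1/(n+1)$ on Hadamard manifolds and showed that it is optimal for convex subsets of hyperbolic space. He pointed to the different form of the Brunn--Minkowski inequality in negative curvature as the reason. A bound $1/(n+1)$ for a depth defined by horoballs on Hadamard manifolds is due to Jiang, Chang and Mostajeran \cite{JCM}.

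In nonnegative curvature, the known results point the other way. Brunel, Ohta and Serres \cite{BOS} proved Gr\"unbaum's inequality, with the constant $(N/(N+1))^N$, in $\RCD(0,N)$-spaces for the cuts given by the Busemann function of a straight line. By the splitting theorem, these are the cuts orthogonal to a Euclidean factor. Myroshnychenko, Ryabogin, Tatarko and Yaskin \cite{MRTY} established a Gr\"unbaum inequality on the round sphere, which contains no line. See \cite{GS} for the algorithmic study of convex sets in nonnegative curvature. To our knowledge, the question has remained open for general manifolds of nonnegative Ricci or sectional curvature.

We answer it here, with the sharp order of magnitude. Positive curvature and convexity together improve the bound $1/(n+1)$ by at most an absolute factor.

\subsection{Notations and definitions}

Riemannian manifolds are smooth, connected and complete. A subset is \emph{convex} if it contains every minimal geodesic between two of its points. A \emph{convex domain} in an $n$-manifold $M$ is a convex set $\Omega$ with smooth boundary, diffeomorphic to a closed $n$-ball, any two points of which are joined by only one minimal geodesic. For $x,z\in\Omega$, let $\log_xz\in T_xM$ be the initial velocity of this geodesic, parametrized on $[0,1]$. It depends continuously on $(x,z)$.

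We use the halfspaces of \cite{Ru}, also recalled in \cite{BOS}. They are the cuts produced by subgradients of geodesically convex functions. The \emph{depth} of $x\in\Omega$ for $\mu\in\mathcal P(\Omega)$ is
\[
D_\mu(x):=\inf_{\xi\in T_x^*M\setminus\{0\}}\mu\bigl(\{z\in\Omega\mid \xi(\log_xz)\ge0\}\bigr).
\]
Let $\mu_\Omega$ be the normalized Riemannian volume on $\Omega$, and put
\[
D(\Omega):=\sup_{x\in\Omega}D_{\mu_\Omega}(x).
\]

A \emph{ray} is an isometric embedding $\gamma\colon[0,\infty)\to M$, and its \emph{Busemann function} is $\bb_\gamma(x):=\lim_{t\to\infty}\{t-d(x,\gamma(t))\}$. We write $g_0$ for the round metric of curvature $1$ on $\Sph^n$.

\subsection{Main results}

\begin{theorem}[Main theorem]\label{th:main}
There is an absolute constant $C$ with the following property. For every $n\ge2$, there is a smooth symmetric $2$-tensor $h$ on $\Sph^n$ such that, for all sufficiently small $\tau>0$, the manifold $(\Sph^n,g_0+\tau h)$ contains a convex domain $\Omega_\tau$ with
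\[
D(\Omega_\tau)\le\frac Cn.
\]
\end{theorem}

The constant given by our proof is very large, and we do not try to optimize it. The order $1/n$ cannot be lowered, because Rusciano's bound needs no curvature assumption.

\begin{proposition}\label{pr:center}
For every convex domain $\Omega$ of dimension $n$ and every $\mu\in\mathcal P(\Omega)$, there is $x\in\Omega$ with $D_\mu(x)\ge1/(n+1)$.
\end{proposition}

\begin{corollary}\label{cr:main}
Consider any one of the following classes of $n$-manifolds: those with $\Ric\ge0$, those with positive sectional curvature, or the spheres with sectional curvature in $[1,1+\ve]$ for a given $\ve>0$. Taking the infimum over the convex domains in that class, we have
\[
\frac1{n+1}\le\inf_\Omega D(\Omega)\le\frac Cn.
\]
In particular, no positive constant is valid for all manifolds satisfying $\RCD(0,\infty)$.
\end{corollary}

\begin{remark}
\begin{enumerate}[(a)]
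\item At $\tau=0$, every convex domain has $D(\Omega)>\e^{-1}$. To see this, apply Gr\"unbaum's inequality to the convex body $\{tz\mid t\in[0,1],\,z\in\Omega\}\subset\R^{n+1}$ and project its centroid radially to $\Omega$; see \cite{MRTY} for a finer result. Thus the inequality is destroyed by perturbations which are arbitrarily small in $C^\infty$.

\item The domains $\Omega_\tau$ can be taken of arbitrarily small diameter. Then the barycenter lies in $\Omega_\tau$, so its depth is also at most $C/n$. Indeed, the mean of $\log_xz$ points strictly inward on the boundary, hence has a zero in $\Omega_\tau$, and this zero is the barycenter by \cite{Af}.

\item If $\langle\log_xz,u\rangle<0$, then $\exp_x(-tu)$ is closer to $z$ than $x$ is, for small $t>0$. Hence the metric halfspace depth of Dai and Lopez-Pintado \cite{DL} is also at most $C/n$ throughout $\Omega_\tau$.
\end{enumerate}
\end{remark}

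The Euclidean constant already fails in dimension two.

\begin{theorem}[Surfaces]\label{th:surface}
There is a metric of positive curvature on $\Sph^2$ having a convex domain $\Omega$ with $D(\Omega)<4/9$.
\end{theorem}

One could also try to keep the formulation of \cite{BOS} and replace lines by rays, which exist in every noncompact manifold. Then even a constant depending on the dimension is impossible.

\begin{theorem}[Rays]\label{th:ray}
For every $n\ge4$ and $\ve>0$, there are an $n$-manifold with $\Ric>0$ and a compact convex set $\Omega$ in it, with nonempty interior, such that every $x\in\Omega$ admits rays $\gamma,\sigma$ with
\[
\mu_\Omega\bigl(\{\bb_\gamma\ge\bb_\gamma(x)\}\bigr)\le\ve,\qquad
\mu_\Omega\bigl(\{\bb_\sigma\le\bb_\sigma(x)\}\bigr)\le\ve.
\]
\end{theorem}

The proof of Theorem~\ref{th:main} uses very thin domains. After the thin directions are rescaled, a small perturbation of the metric becomes a force of order one. This anisotropic limit is of the same kind as Penrose's plane wave limit \cite{Pe}. In our case the limit has coordinates $(x,w,y)\in\R^l\times\R^k\times\R^k$, with $k$ proportional to $n$. The $x$-component of a geodesic is a straight line. When it crosses a certain sphere, one coordinate $w_i$, determined by the crossing point, receives an impulse. A second force, acting on $y$, cancels the effect of the large values of $w_j$ at the endpoint. Seen from a central point, the mass then splits into $k$ parts of about equal size, each of which can be cut off by a halfspace. This reproduces the simplex example behind the bound $1/(n+1)$.

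Section~\ref{sc:prel} proves Proposition~\ref{pr:center} and sets up the passage to the thin limit. Section~\ref{sc:model} analyzes the limiting geometry. Theorems~\ref{th:main}, \ref{th:surface} and \ref{th:ray} are proved in Sections~\ref{sc:main}, \ref{sc:surface} and \ref{sc:ray}, and Section~\ref{sc:outro} lists what remains open.

\section{Preliminaries}\label{sc:prel}

\subsection{Centerpoints}

As in \cite{Ru}, the lower bound has a topological proof.

\begin{proof}[Proof of Proposition~\ref{pr:center}]
Suppose that $D_\mu<1/(n+1)$ everywhere. For a continuous vector field $u$, the function
\[
x\longmapsto\mu\bigl(\{z\mid\langle\log_xz,u(x)\rangle\ge0\}\bigr)
\]
is upper semicontinuous by Fatou's lemma. Hence there are a finite open cover $(O_a)$ of $\Omega$ and continuous vector fields $u_a$ such that this function, for $u=u_a$, is less than $1/(n+1)$ on $O_a$. Since $\Omega$ has covering dimension $n$, we may assume that no point belongs to more than $n+1$ of the sets $O_a$. Take a subordinate partition of unity $(\phi_a)$, and put $V:=-\sum_a\phi_au_a$.

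For each $x$, the at most $n+1$ halfspaces with $x\in O_a$ do not cover $\Omega$. A point $z\in\Omega$ outside all of them satisfies $\langle\log_xz,V(x)\rangle>0$. So $V$ has no zero. On $\partial\Omega$, the outer normal $N$ satisfies $\langle\log_xz,N\rangle\le0$, so $V$ is never a positive multiple of $N$. Then $(1-t)V-tN$ is a homotopy of nonvanishing fields on $\partial\Omega$ from $V$ to $-N$. This contradicts the Poincar\'e--Hopf theorem on a ball.
\end{proof}

\subsection{Models}

Depth involves only the geodesics and the volume, so we may work with connections. Let $\nabla$ be a smooth torsion-free connection on $\R^n$. Let $K=\{\psi_1\le0,\dots,\psi_m\le0\}$ be compact, where the $\psi_\alpha$ are smooth, convex in the Euclidean sense, and all negative at some point. We call $(K,\nabla)$ a \emph{model} if the following hold.
\begin{enumerate}
\item[(M1)] We have $\Hess^\nabla\psi_\alpha\ge0$ on $K$ for all $\alpha$. Moreover, there is a smooth function $Q>0$ whose Euclidean Hessian and $\nabla$-Hessian are both positive definite on $K$.
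\item[(M2)] Any $p,p'\in K$ are joined by a $\nabla$-geodesic $\gamma_{pp'}\colon[0,1]\to K$ along which they are not conjugate, and whose initial velocity $v(p,p')$ is continuous on $K\times K$.
\end{enumerate}
With $\vol$ denoting the Lebesgue measure, we define
\[
D(K,\nabla):=\sup_{p\in K}\inf_{\xi\ne0}\frac{\vol(\{p'\in K\mid\xi(v(p,p'))\ge0\})}{\vol(K)}.
\]

\begin{lemma}[Approximation]\label{lm:approx}
Let $(K,\nabla)$ be a model and $\ve>0$. There is a Euclidean convex body $\Omega\subset\operatorname{int}K$, with smooth boundary, having the following property. Let $g$ be a Riemannian metric near $K$. Assume that its Christoffel symbols are sufficiently close to those of $\nabla$ in $C^1(K)$, and that a constant multiple of its volume density is sufficiently close to $1$ on $K$. Then:
\begin{enumerate}[{\rm(i)}]
\item Any $p,p'\in\Omega$ are joined by a $g$-geodesic $[0,1]\to\Omega$ which is $\ve$-close to $\gamma_{pp'}$ in $C^1$.
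\item If $g$ is the restriction of a complete metric whose injectivity radius exceeds the lengths of these geodesics, then $\Omega$ is a convex domain and $D(\Omega)\le D(K,\nabla)+\ve$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda>0$, put
\[
\Psi:=\sum_\alpha\e^{\lambda\psi_\alpha}+\frac Q\lambda-1,\qquad\Omega:=\{p\in K\mid\Psi(p)\le0\}.
\]
Both Hessians of $\Psi$ are positive definite on $K$, and $\Psi>0$ on $\partial K$. Moreover, $\Psi\to-1$ in $\operatorname{int}K$ as $\lambda\to\infty$. Fix $\lambda$ so large that $\Omega$ is a smooth convex body and
\begin{equation}\label{eq:exhaust}
\Bigl(D(K,\nabla)+\frac\ve2\Bigr)\frac{\vol(K)}{\vol(\Omega)}<D(K,\nabla)+\ve.
\end{equation}

(i) For $p,p'\in\Omega$, the convexity of $\Psi$ shows that $\gamma_{pp'}$ lies in $\Omega$. Near the compact set $\{(p,v(p,p'))\mid p,p'\in\Omega\}$, the map $(p,v)\mapsto(p,\exp_pv)$ of $g$ is $C^1$-close to that of $\nabla$. The latter has invertible differential there by (M2). The inverse function theorem therefore gives $g$-geodesics from $p$ to $p'$, which converge to $\gamma_{pp'}$ in $C^1$, uniformly in $p,p'$, as the Christoffel symbols converge. These geodesics eventually lie in $K$, where $\Hess^g\Psi>0$. Hence they lie in $\Omega$.

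(ii) The geodesics in (i) are now the unique minimal ones, so $\Omega$ is a convex domain. If the depth bound failed, there would be metrics $g_i$ whose symbols and densities converge as above, and points $p_i\to p$ in $\Omega$ of $g_i$-depth larger than $D(K,\nabla)+\ve$. Choose $\xi\neq0$ such that $\{\xi(v(p,\cdot))\ge0\}$ has relative volume at most $D(K,\nabla)+\ve/2$ in $K$. For every $p'\in\Omega$ we have $\log^{g_i}_{p_i}p'\to v(p,p')$. By Fatou's lemma, the upper limit of the relative $g_i$-volumes of $\{\xi(\log^{g_i}_{p_i}\cdot)\ge0\}$ is at most the left side of \eqref{eq:exhaust}. This is a contradiction.
\end{proof}

\subsection{Thin metrics}

Write points of $\R^n$ as $(x,y)\in\R^l\times\R^m$, and fix positive integers $e_1,\dots,e_m$. For $\tau,\rho>0$, put
\[
X:=(x,\tau^{e_1}y_1,\dots,\tau^{e_m}y_m),\qquad u:=-\log(1+\rho^2|X|^2).
\]
Then $\e^{2u}|dX|^2$ is the round metric of curvature $4\rho^2$ in stereographic coordinates.

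\begin{lemma}[Thin limit]\label{lm:thin}
Let $U_\tau(x,y)$ be smooth fields of quadratic forms in $dx$. Assume that, locally in $C^\infty$ as $\tau\to0$, we have $U_\tau\to0$ and $\tau^{-2e_a}\partial_{y_a}U_\tau\to F_a$ for each $a$. Put
\[
g_{\rho,\tau}:=\e^{2u}\bigl(|dX|^2+2U_\tau\bigr).
\]
In the coordinates $(x,y)$, as $(\rho,\tau)\to(0,0)$, the Christoffel symbols of $g_{\rho,\tau}$ converge locally in $C^1$ to those of the connection with geodesic equations
\[
\ddot x=0,\qquad\ddot y_a=F_a(x,y)(\dot x,\dot x).
\]
The volume density divided by $\tau^{e_1+\dots+e_m}$ converges locally uniformly to $1$.
\end{lemma}

\begin{proof}
The metric $\tilde g:=|dx|^2+2U_\tau+\sum_a\tau^{2e_a}dy_a^2$ is block diagonal. Its Christoffel symbols with an upper $x$-index are bounded multiples of first derivatives of $U_\tau$, and tend to $0$ in $C^1$. The only other nonzero symbols are $\Gamma^a_{ij}=-\tau^{-2e_a}\partial_{y_a}(U_\tau)_{ij}$.

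The conformal factor adds $du\otimes\mathrm{id}+\mathrm{id}\otimes du-\tilde g\otimes\operatorname{grad}_{\tilde g}u$. The $y_a$-component of the gradient is
\[
\tau^{-2e_a}\partial_{y_a}u=-\frac{2\rho^2y_a}{1+\rho^2|X|^2}.
\]
So all the added terms are $O(\rho^2)$ locally in $C^1$, uniformly for small $\tau$. The assertion on the volume is immediate.
\end{proof}

We shall also use Klingenberg's estimates \cite[Chapter 13, \S3]{dC}. The injectivity radius of a metric on $\Sph^n$ is at least $\pi/\sqrt\kappa$ if its sectional curvature lies in $(\kappa/4,\kappa]$. For $n=2$, it suffices that the curvature lie in $(0,\kappa]$.

\section{A model without deep points}\label{sc:model}

Throughout this section, $k\ge2$ and $l\ge C_0k$, where $C_0\ge100$ is an absolute constant chosen below. We set
\[
\delta:=\frac1{400},\qquad\Lambda:=\frac{16}{\delta^2}.
\]

\subsection{Analysis on the base}

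For $\eta\in(0,1/2)$, let $\omega$ be a smooth convex function on $\R$ equal to $(r-3)_+$ for $|r-3|\ge\eta$. On $\R^l$, define
\[
H_1(x):=7-\omega(|x|),\qquad H_2(x):=\Lambda\delta(100-|x|^2),\qquad q:=\omega''(|x|)\,d|x|\otimes d|x|.
\]
Both $H_1$ and $H_2$ are smooth and concave, and they are nonnegative exactly on the ball $\{|x|\le10\}$. We have $H_1(x)=10-|x|$ for $|x|\ge7/2$. Since $\omega'\ge0$,
\begin{equation}\label{eq:HessH}
-\Hess H_1\ge q\ge0.
\end{equation}
Let $\nu_\eta$ be the probability measure on this ball with density proportional to $(H_1H_2)^k$. Define $\nu_0$ in the same way with $\omega(r)=(r-3)_+$. Then $\nu_\eta\to\nu_0$ in total variation as $\eta\to0$.

These measures concentrate on the shell $S:=\{10-\delta^2\le|z|\le10\}$. Indeed, put $r_1:=10-\delta^2$ and $r_2:=10-\delta^2/2$. The function $H_1H_2$ is radially nonincreasing, and the ratio $A$ of its values at the radii $0$ and $r_2$ is an absolute constant. Thus, for $C_0$ large and all $\eta\in[0,1/2)$,
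\begin{equation}\label{eq:shell}
\nu_\eta(\{|z|<r_1\})\le A^k\Bigl(\frac{r_1}{r_2}\Bigr)^l\le\frac1k.
\end{equation}
By rotational invariance and Chebyshev's inequality, we also have
\begin{equation}\label{eq:outer}
\nu_\eta\bigl(\{z\mid\langle z-x,x\rangle\ge0\}\bigr)\le\frac{100}l\le\frac1k\qquad\text{if }|x|\ge1.
\end{equation}

For $|x|\le1$ and $z\in S$, let $x(t)$, $t\in[0,T]$, be the unit speed segment from $x$ to $z$, and put $r(t):=|x(t)|$. Its supporting line passes within distance $1$ of the origin. Therefore
\begin{equation}\label{eq:radial}
T\ge\frac{17}2,\qquad r(t)\ge t-1,\qquad\dot r(t)\ge\frac12\ \text{ whenever }r(t)\ge2.
\end{equation}

The next lemma assigns a label in $\{1,\dots,k\}$ to most of these segments. The labels are almost equidistributed for every starting point.

\begin{lemma}\label{lm:label}
There are $\eta\in(0,1/2)$ and smooth functions $\theta_1,\dots,\theta_k\colon\R^l\to[0,1]$ with disjoint supports having the following property. For each $|x|\le1$, there are disjoint measurable sets $A_1(x),\dots,A_k(x)\subset S$ such that
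\begin{equation}\label{eq:labels}
\nu_\eta\bigl(A_j(x)\bigr)\le\frac1k\ \text{ for all }j,\qquad\nu_\eta\Bigl(\bigcup_jA_j(x)\Bigr)\ge1-\frac2k.
\end{equation}
Moreover, along the segment from $x$ to any $z\in A_i(x)$, we have $\theta_jq\equiv0$ for $j\ne i$, and
\begin{equation}\label{eq:impulse}
\int_0^T(T-t)\,(\theta_iq)(\dot x,\dot x)\,dt\ge2.
\end{equation}
\end{lemma}

\begin{proof}
The segment from $x$ to $z\in S$ meets the sphere $\Sigma:=\{|\cdot|=3\}$ at exactly one point $\pi_x(z)$. Polar coordinates centered at $x$ show that the image of $\nu_0|_S$ under $\pi_x$ has a density on $\Sigma$, which is jointly continuous in $x$ and the point of $\Sigma$. These densities form a compact subset of $L^1(\Sigma)$.

For $s>0$, consider the disjoint compact sets
\[
E_j:=\Bigl\{p\in\Sigma\Bigm|\frac{p_1}s\in\Bigl[\frac{j-1}k,\frac jk-\frac1{k^2}\Bigr]+\mathbb Z\Bigr\},\qquad j=1,\dots,k,
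\]
and put $A_j(x):=\{z\in S\mid\pi_x(z)\in E_j\}$. The first coordinate has an absolutely continuous distribution on $\Sigma$. By the Riemann--Lebesgue lemma, the indicator of $E_j$ therefore converges to $k^{-1}-k^{-2}$ weakly-$*$ in $L^\infty(\Sigma)$ as $s\to0$. It follows that
\[
\nu_0\bigl(A_j(x)\bigr)\to(k^{-1}-k^{-2})\,\nu_0(S)\qquad\text{uniformly for }|x|\le1.
\]
This limit is less than $1/k$. By \eqref{eq:shell}, $k$ times the limit is at least $(1-1/k)^2>1-2/k$. So we can fix $s$ such that \eqref{eq:labels} holds for all sufficiently small $\eta$.

Choose $\theta_j$ with disjoint supports and equal to $1$ near $E_j$. By \eqref{eq:radial}, the part of the segment in the support of $q$ lies within $2\eta$ of $\pi_x(z)$, and has $t\le9/2$. If $\eta$ is small and $z\in A_i(x)$, then $\theta_i=1$ and the other $\theta_j$ vanish on this part. Finally,
\[
\int_0^T(T-t)\,\omega''(r)\,\dot r^2\,dt\ge4\cdot\frac12\int_\R\omega''(r)\,dr=2.\qedhere
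\]
\end{proof}

\subsection{The model}

Fix $\eta$ and the $\theta_j$ as in Lemma~\ref{lm:label}. Let $\chi\colon\R^l\to[0,1]$ be smooth, equal to $0$ for $|x|\le10-2\delta$ and to $1$ for $|x|\ge10-\delta$. On $\R^l\times\R^k\times\R^k\ni(x,w,y)$, let $\nabla$ be the connection with geodesic equations
\begin{equation}\label{eq:model}
\ddot x=0,\qquad\ddot w_j=-\theta_j(x)\,q(\dot x,\dot x),\qquad\ddot y_j=-\Lambda\chi(x)\,w_j\,|\dot x|^2.
\end{equation}
Write $W:=\sum_jw_j$ and $Y:=\sum_jy_j$, and put
\[
K:=\{w_j\ge0,\ y_j\ge0\text{ for all }j,\ W\le H_1(x),\ Y\le H_2(x)\}.
\]
The $x$-marginal of the uniform distribution on $K$ is $\nu_\eta$, since the fiber over $x$ is a product of two $k$-simplices. Note that
\begin{equation}\label{eq:chiW}
\chi W\le2\delta\qquad\text{on }K.
\end{equation}

\begin{lemma}\label{lm:ismodel}
The pair $(K,\nabla)$ is a model.
\end{lemma}

\begin{proof}
The defining functions $-w_j$, $W-H_1$, $-y_j$ and $Y-H_2$ are convex in the Euclidean sense. By \eqref{eq:HessH} and $\sum_j\theta_j\le1$, the first two are convex along all $\nabla$-geodesics. Wherever $w_j\ge0$ for all $j$ and $W\le H_1$, we also have
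\[
-\ddot y_j\ge0,\qquad\frac{d^2}{dt^2}(Y-H_2)=\Lambda(2\delta-\chi W)|\dot x|^2\ge0.
\]
All the accelerations in \eqref{eq:model} are $O(|\dot x|^2)$ on $K$. Hence $Q:=1+L|x|^2+|w|^2+|y|^2$ satisfies (M1) for large $L$.

The boundary value problem for \eqref{eq:model} is solved by integrating successively for $x$, $w$ and $y$. The solution is unique and depends smoothly on the endpoints, so every $\exp_p$ is a diffeomorphism. If the endpoints lie in $K$, the convexity just observed shows first that the constraints on $w$ hold along the geodesic, and then that those on $y$ hold. This proves (M2).
\end{proof}

\begin{proposition}\label{pr:depth}
We have $D(K,\nabla)\le3/k$.
\end{proposition}

\begin{proof}
Fix $p=(x,w,y)\in K$, and write $z$ for the $\R^l$-component of a variable point $p'\in K$. We seek $\xi\neq0$ such that $\xi(v(p,p'))<0$ outside a set of relative volume at most $3/k$. If $|x|\ge1$, then $\xi=\langle x,dx\rangle$ works by \eqref{eq:outer}.

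Suppose that $|x|<1$ and $z\in S$. Reparametrize $\gamma_{pp'}$ on $[0,T]$ so that $|\dot x|=1$. This does not change the sign of $\xi(v(p,p'))$. Any smooth function $f$ along it satisfies
\begin{equation}\label{eq:taylor}
T\dot f(0)=f(T)-f(0)-\int_0^T(T-t)\ddot f(t)\,dt.
\end{equation}

\emph{Case 1: $w_j>y_j$ at $p$, for some $j$.} Put $f:=w_j-y_j$ and $\xi:=df$. Let $z\in A_i(x)$ with $i\ne j$. By \eqref{eq:labels}, this excludes relative volume at most $3/k$.

By Lemma~\ref{lm:label}, the function $w_j(t)$ is affine and $\ddot f=\Lambda\chi w_j\ge0$. For $t\in[T-\delta/2,T]$, we have $|x(t)|\ge10-\delta$, so $\chi=1$. For these $t$ we also have $w_j(t)\ge(t/T)w_j(T)\ge w_j(T)/2$. Hence
\[
\int_0^T(T-t)\ddot f\,dt\ge\Lambda\cdot\frac{\delta^2}8\cdot\frac{w_j(T)}2=w_j(T)\ge f(T).
\]
Now \eqref{eq:taylor} gives $T\dot f(0)\le-f(0)<0$.

\emph{Case 2: $w_j\le y_j$ at $p$, for all $j$.} Put $f:=W-Y$ and $\xi:=-df$. Let $z\in A_i(x)$ for some $i$, which excludes relative volume at most $2/k$. Then
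\[
f(0)\le0,\qquad f(T)\ge-H_2(z)\ge-20\Lambda\delta^3=-320\delta,\qquad\ddot f=-(\theta_iq)(\dot x,\dot x)+\Lambda\chi W.
\]
By \eqref{eq:radial}, $\chi(x(t))=0$ for $t<T-4\delta$. Together with \eqref{eq:chiW}, this yields
\[
\Lambda\int_0^T(T-t)\chi W\,dt\le\Lambda\cdot2\delta\cdot8\delta^2=256\delta.
\]
From \eqref{eq:taylor} and \eqref{eq:impulse} we conclude that $T\dot f(0)\ge2-576\delta>0$.
\end{proof}

\section{Proof of the main theorem}\label{sc:main}

We prove Theorem~\ref{th:main} with $C:=8(C_0+2)$. If $n<2(C_0+2)$, then $C/n>1$, and we take $h=0$ and a small ball. Otherwise, put
\[
k:=\Bigl\lfloor\frac n{C_0+2}\Bigr\rfloor\ge2,\qquad l:=n-2k\ge C_0k.
\]
Let $(K,\nabla)$ be the model of Section~\ref{sc:model}, and let $\Omega$ be given by Lemma~\ref{lm:approx} with $\ve=1/k$.

On $\R^n$ with coordinates $X=(x,\bar w,\bar y)$, consider the smooth tensor
\[
U:=-\sum_j\bar w_j\,\theta_j(x)\,q-\Lambda\chi(x)\sum_j\bar w_j\bar y_j\,|dx|^2.
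\]
Let $\zeta$ be a compactly supported smooth function equal to $1$ on a ball centered at the origin which contains $K$ in its interior. For $\rho>0$, identify $\R^n$ with $\Sph^n$ minus a point, so that $g_0=4\rho^2\e^{2u}|dX|^2$. Then
\[
h:=8\rho^2\e^{2u}\zeta\,U
\]
extends by zero to a smooth tensor on $\Sph^n$. It does not depend on $\tau$.

For $\tau\in(0,1)$, use the coordinates $(x,w,y)$ given by $\bar w=\tau w$ and $\bar y=\tau^2y$. Near $K$, we have $g_0+\tau h=4\rho^2\e^{2u}(|dX|^2+2U_\tau)$, where
\[
U_\tau=-\tau^2\sum_jw_j\theta_jq-\tau^4\Lambda\chi\sum_jw_jy_j\,|dx|^2.
\]
In particular,
\[
\tau^{-2}\partial_{w_j}U_\tau=-\theta_jq-\tau^2\Lambda\chi y_j|dx|^2,\qquad\tau^{-4}\partial_{y_j}U_\tau=-\Lambda\chi w_j|dx|^2.
\]
Thus Lemma~\ref{lm:thin} applies, with exponent $1$ for $w$ and $2$ for $y$, and the limiting equations are \eqref{eq:model}. The constant factor $4\rho^2$ affects neither the connection nor the normalized volume. So $g_0+\tau h$ satisfies the closeness assumptions of Lemma~\ref{lm:approx} whenever $\rho$ and $\tau$ are small.

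The geodesics in Lemma~\ref{lm:approx}(i) have bounded velocities in the coordinates $(x,w,y)$. Their lengths are therefore $O(\rho)$, uniformly for small $\tau$. Fix $\rho$ so small that these lengths are less than $1$. For all sufficiently small $\tau$, the sectional curvature of $g_0+\tau h$ is close to $1$, so its injectivity radius exceeds $1$. By Lemma~\ref{lm:approx}(ii) and Proposition~\ref{pr:depth}, the set
\[
\Omega_\tau:=\{(x,\tau w,\tau^2y)\mid(x,w,y)\in\Omega\}
\]
is a convex domain with
\[
D(\Omega_\tau)\le\frac4k\le\frac{8(C_0+2)}n.
\]
This proves Theorem~\ref{th:main}. After rescaling the metric by a constant, Corollary~\ref{cr:main} follows from it and Proposition~\ref{pr:center}. \qed

\begin{remark}
Multiply the metrics by $(2\rho)^{-2}$, and let $\rho$ and $\tau$ tend to $0$. The resulting positively curved spheres converge smoothly to $\R^n$ in the pointed sense, while the domains keep a bounded diameter. Hence the assumption of a line in \cite{BOS} cannot be relaxed to almost splitting, if the cuts are to be the halfspaces considered here.
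\end{remark}

\section{Surfaces}\label{sc:surface}

The triangle is extremal for the constant $4/9$. We add curvature in the region where two of its three critical halfplanes overlap.

\begin{proof}[Proof of Theorem~\ref{th:surface}]
Fix a nonzero smooth function $\beta\ge0$ supported in $(0.8,0.9)$. Let $B''=\beta$, with $B=0$ for $x\le0.8$. Fix a smooth even convex function $\varphi$ with $\varphi(y)=|y|$ for $|y|\ge1/20$. For small $\ve>0$, consider on $\R^2$ the geodesic equations and the set
\[
\ddot x=0,\qquad\ddot y=-\ve\beta(x)\varphi'(y)\,\dot x^2,\qquad K:=\{x\le1,\ |y|\le x-\ve B(x)\}.
\]
The functions $\pm y-x+\ve B(x)$ have second derivatives $\ve\beta(1\mp\varphi')\dot x^2\ge0$ along geodesics. For small $\ve$, the contraction principle solves the boundary value problem between points of $K$, and there are no conjugate points. So this is a model, with $Q=1+x^2+y^2$. Its area is $1-a$, where $a:=2\ve\int_0^1B\,dx>0$.

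Put $x_0:=2/3-a/2$ and $c(x):=x_0-x+\ve B(x)$. On the support of $\beta$ we have $c\le-1/20$, so $c''=-\ve\beta\varphi'(c)$. Since $c\le0$ on $[x_0,1]$, the three sets
\[
K_0:=K\cap\{x\le x_0\},\qquad K_\pm:=K\cap\{\pm y\ge c(x)\}
\]
cover $K$. Their relative areas are
\[
\frac{x_0^2}{1-a}\quad\text{and}\quad\frac{(1-x_0/2)^2-a}{1-a}\ \text{ (twice)}.
\]
Each of these equals $4/9-2a/9+O(a^2)$, and is less than $4/9$ for small $\ve$.

For $p\in K_0$ and $\xi=-dx$, the set $\{\xi(v(p,\cdot))\ge0\}$ is contained in $K_0$. For $p\in K_+$, let $\xi$ be the differential of $f:=y-c(x)$ at $p$. Along $\gamma_{pp'}$ we have
\[
\ddot f=-\ve\beta\dot x^2\bigl(\varphi'(y)-\varphi'(c(x))\bigr)=m(t)f,\qquad|m|=O(\ve).
\]
If $\dot f(0)\ge0$, then $f(0)\ge0$ and Sturm's comparison theorem give $f(1)\ge0$. So $\{\xi(v(p,\cdot))\ge0\}\subset K_+$. The case of $K_-$ is symmetric. Hence $D(K,\nabla)<4/9$.

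To realize the model, put $\bar y=\tau y$. Let $\zeta(\bar y)$ be a compactly supported cutoff equal to $1$ for $|\bar y|\le1$, and set
\[
g:=\e^{2u}\tilde g,\qquad\tilde g:=\bigl(1-2\tau^2\ve\beta(x)\varphi(\bar y/\tau)\zeta(\bar y)\bigr)dx^2+d\bar y^2.
\]
Outside a compact set, $g$ is the round metric of curvature $4\rho^2$, so it extends to $\Sph^2$. The metric $E\,dx^2+d\bar y^2$ has curvature $-E^{-1/2}\partial_{\bar y}^2E^{1/2}$. Thus $\tilde g$ has curvature $\ve\beta\varphi''(\bar y/\tau)+O(\tau)$, and it differs from the flat metric by $O(\tau)$ in $C^1$. By the formula for a conformal change, the curvature of $g$ is
\[
4\rho^2+\e^{-2u}\ve\beta(x)\varphi''(\bar y/\tau)+O(\tau).
\]
Choose $\ve$ small, then $\rho$ small, and finally $\tau$ small. The curvature then lies in $(0,1]$, so the injectivity radius is at least $\pi$. Lemma~\ref{lm:thin} applies with $U_\tau=-\tau^2\ve\beta(x)\varphi(y)\,dx^2$. Apply Lemma~\ref{lm:approx} with an error smaller than $4/9-D(K,\nabla)$. Its geodesics have length less than $2$, and part (ii) gives the required domain.
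\end{proof}

\section{Rays}\label{sc:ray}

Let $P:=\{(v,\sqrt{1+|v|^2})\mid v\in\R^2\}\subset\R^3$, a surface of positive curvature with vertex $o$. The rays from $o$ are the meridians. Each meridian has the form $c(s)=se+O(1)$ for a unit vector $e\in\R^3$, and distinct meridians have distinct vectors $e$. Since $d_P$ dominates the Euclidean distance, distinct meridians $c,c'$ satisfy
\begin{equation}\label{eq:meridian}
\bb_{c'}(c(s))\le s\langle e,e'\rangle+O(1)<s\qquad\text{for large }s.
\end{equation}
For $n\ge4$, the product metric $g$ on $M:=\Sph^{n-2}\times P$ has $\Ric>0$. We first show that small perturbations of $g$ allow us to prescribe finitely many Busemann functions on $\Sph^{n-2}\times\{o\}$, to first order.

\begin{lemma}\label{lm:ray}
Let $f_1,\dots,f_J\colon\Sph^{n-2}\to[0,1]$ be smooth. For small $\tau>0$, there are complete metrics $g_\tau\ge g$ with $\Ric>0$, equal to $g$ on a fixed neighborhood of $\Sph^{n-2}\times\{o\}$. They have Busemann functions $\bb_1^\tau,\dots,\bb_J^\tau$ of rays, normalized by additive constants, such that
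\[
\bb_j^\tau(p,o)=-\tau f_j(p)+o(\tau)\qquad\text{uniformly in }p\in\Sph^{n-2}.
\]
\end{lemma}

\begin{proof}
Take distinct meridians $c_1,\dots,c_J$ and smooth functions $\beta_j\ge0$ on $P$, supported in $\{1/2<d_P(o,\cdot)<3/2\}$. We require that $\int_0^\infty\beta_j(c_j(s))\,ds=1$, and that $\beta_j$ vanish on $c_i$ for $i\ne j$. Put
\[
\phi:=\sum_jf_j\beta_j,\qquad g_\tau:=(1+\tau\phi)^2g.
\]
As $\phi$ has compact support, $g_\tau$ has $\Ric>0$ for small $\tau$. Fix $p_0\in\Sph^{n-2}$. The curve $\gamma_j(t):=(p_0,c_j(t))$, $t\ge2$, remains a ray for $g_\tau$. Put $\bb_j^\tau:=\lim_{t\to\infty}\{t-d_\tau(\cdot,\gamma_j(t))\}$.

Going from $(p,o)$ to $(p,c_j(2))$ along the meridian, and then to $\gamma_j(t)$, we find
\[
d_\tau\bigl((p,o),\gamma_j(t)\bigr)\le2+\tau f_j(p)+\sqrt{(t-2)^2+\pi^2}.
\]
Hence $\bb_j^\tau(p,o)\ge-\tau f_j(p)$.

For the converse, let $\tau_i\to0$ and $p_i\to p$. Choose $t_i\to\infty$ such that $t_i-d_{\tau_i}((p_i,o),\gamma_j(t_i))$ is within $\tau_i^2$ of $\bb_j^{\tau_i}(p_i,o)$. Let $\sigma_i$ be a $g_{\tau_i}$-minimal curve between these two points, parametrized by $g$-arclength. Its $g$-length $L_i$ satisfies $t_i\le L_i\le t_i+\tau_i+\tau_i^2$. Its projection $\bar\sigma_i$ to $P$ therefore satisfies
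\[
\bb_{c_j}(\bar\sigma_i(s))\ge t_i-(L_i-s)\ge s-o(1).
\]
Any locally uniform limit $\sigma$ of the $\sigma_i$ is $1$-Lipschitz, starts at $(p,o)$, and has $\bb_{c_j}(\bar\sigma(s))\ge s$. So $\bar\sigma$ is a unit speed ray from $o$, and the first component of $\sigma$ is constant. By \eqref{eq:meridian}, $\sigma(s)=(p,c_j(s))$. Consequently,
\[
d_{\tau_i}\bigl((p_i,o),\gamma_j(t_i)\bigr)\ge t_i+\tau_i\int_0^2\phi(\sigma_i(s))\,ds=t_i+\tau_if_j(p)+o(\tau_i).
\]
This proves the uniform expansion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ray}]
Cover $\Sph^{n-2}$ by finitely many closed balls $B_a$ whose doubles $2B_a$ have relative volume at most $\ve$. Let $F_a\colon\Sph^{n-2}\to[0,1]$ be smooth, equal to $1$ on $B_a$ and to $0$ outside $2B_a$. Apply Lemma~\ref{lm:ray} to the list of all the functions $F_a$ and $1-F_a$. Fix $\tau$ so that the errors are at most $\tau/8$.

Let $\Omega:=\Sph^{n-2}\times\bar B(o,r)$, where $r\le\tau/8$ is so small that $\bar B(o,r)$ is convex in $P$ and $g_\tau=g$ on $\Omega$. The set $\Omega$ is convex for $g$, and hence for $g_\tau\ge g$. Since Busemann functions are $1$-Lipschitz, $|\bb_j^\tau+\tau f_j|\le\tau/4$ on $\Omega$.

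Let $x\in\Omega$ have its first component in $B_a$. If $f_j=1-F_a$, then $\bb_j^\tau(x)\ge-\tau/4$, whereas $\bb_j^\tau\le-3\tau/4$ on the part of $\Omega$ outside $2B_a\times\bar B(o,r)$. Thus $\mu_\Omega(\{\bb_j^\tau\ge\bb_j^\tau(x)\})\le\ve$. Taking $f_j=F_a$ gives the other inequality.
\end{proof}

\section{Further problems}\label{sc:outro}

\begin{enumerate}[(A)]
\item Corollary~\ref{cr:main} determines the order of $\inf_\Omega D(\Omega)$, but not its asymptotic constant. Does $n\inf_\Omega D(\Omega)$ converge, and is the limit larger than $1$? The exact infimum is unknown even for positively curved surfaces, where it lies in $[1/3,4/9)$.

\item The complement of a halfspace in our sense need not be convex. A weaker form of Gr\"unbaum's inequality is therefore still possible. Is there an absolute $c>0$ such that every convex domain with $\Ric\ge0$ has a point lying in all its closed convex subsets of relative volume larger than $1-c$? Our examples do not decide this. In nonnegative sectional curvature Busemann functions are convex, so a positive answer would give a dimension-free bound for the sets $\{\bb_\gamma\ge\bb_\gamma(x)\}$ in that setting, in contrast with Theorem~\ref{th:ray}.

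\item Our metrics are neither homogeneous nor Einstein. It would be interesting to know whether a dimension-free bound holds on compact symmetric spaces of arbitrary rank.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Af} B.~Afsari, Riemannian $L^p$ center of mass: existence, uniqueness, and convexity. \emph{Proc. Amer. Math. Soc.} \textbf{139} (2011), 655--673.
\bibitem{BOS} V.-E.~Brunel, S.~Ohta and J.~Serres, A generalization of Gr\"unbaum's inequality in RCD$(0,N)$-spaces. arXiv:2408.15030.
\bibitem{dC} M.~P.~do~Carmo, \emph{Riemannian Geometry}. Birkh\"auser, Boston, 1992.
\bibitem{CMS} D.~Cordero-Erausquin, R.~J.~McCann and M.~Schmuckenschl\"ager, A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb. \emph{Invent. Math.} \textbf{146} (2001), 219--257.
\bibitem{DL} X.~Dai and S.~Lopez-Pintado, Tukey's depth for object data. arXiv:2109.00493.
\bibitem{DG} D.~L.~Donoho and M.~Gasko, Breakdown properties of location estimates based on halfspace depth and projected outlyingness. \emph{Ann. Statist.} \textbf{20} (1992), 1803--1827.
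\bibitem{GS} N.~Goyal and A.~Shetty, Sampling and optimization on convex sets in Riemannian manifolds of non-negative curvature. arXiv:1907.10531.
\bibitem{Gr} B.~Gr\"unbaum, Partitions of mass-distributions and of convex bodies by hyperplanes. \emph{Pacific J. Math.} \textbf{10} (1960), 1257--1261.
\bibitem{JCM} Y.~Jiang, X.~Chang and C.~Mostajeran, Horospherical depth and Busemann median on Hadamard manifolds. arXiv:2604.18242.
\bibitem{MRTY} S.~Myroshnychenko, D.~Ryabogin, K.~Tatarko and V.~Yaskin, The spherical Gr\"unbaum inequality. arXiv:2607.16924.
\bibitem{Pe} R.~Penrose, Any space-time has a plane wave as a limit. In \emph{Differential Geometry and Relativity}, Reidel, Dordrecht, 1976, 271--275.
\bibitem{Ru} A.~Rusciano, A Riemannian corollary of Helly's theorem. arXiv:1804.10738.
\end{thebibliography}

\end{document}
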